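\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sc}{S_W^{\rm coh}}

\begin{document}

\title{Sharp Bounds between Entanglement and Localization of a Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ground state of a two-mode Bose-Einstein condensate (BEC), the entanglement between two boxes of atoms has been observed numerically to follow the area covered by the Husimi function. We replace this correlation by inequalities valid for every number of atoms $N$. For any pure state of $N$ bosons in any finite number of modes, the entanglement entropy $S_E$ between two halves of the system is at least the excess of the Wehrl entropy $S_W$ over its coherent state value. Only coherent states give equality, and the bound is asymptotically attained at every value of the entropy. For two modes we obtain $S_W-N/(N+1)\le S_E\le S_W$. The lower bound follows from a sharp comparison, for all real $q>0$, between the $q$-th moment of the Husimi function and a hypergeometric average of the $q$-th moments of the reduced density matrices. For the ground state of the two-mode BEC we also prove that $\ln A\le S_E\le \ln A+4$ in the whole parameter space, where $A$ is the inverse of the second moment of the Husimi function. No upper bound in terms of $A$ alone holds for general states.
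\end{abstract}

PACS number(s): 03.75.Gg; 03.65.Ud; 03.67.Mn

\section{Introduction}

The use of the Husimi function to measure the localization of a quantum state goes back to Wehrl~\cite{wehrl}, who conjectured that its entropy is smallest for coherent states. Lieb proved this for the harmonic oscillator~\cite{lieb}, and Lieb and Solovej for a fixed number of bosons in two or more modes~\cite{ls}. Recent work has settled the cases of equality and the stability of these inequalities~\cite{nrt}. The coherent states of $N$ bosons are also their only pure states without entanglement between the particles. One is thus led to ask how much entanglement a given delocalization requires.

Sugita proposed the moments of the Husimi function as measures of the complexity of many-body states~\cite{sugita}. When each spin $1/2$ has its own sphere as phase space, Schenk and Ingold expressed the second moment through the purities of all the subsystems~\cite{schenk}. Mintert and \.Zyczkowski obtained entanglement monotones from a Husimi function whose phase space consists of all the product states of a given bipartition~\cite{mintert}. In both constructions the dimension of the phase space grows with the number of particles. For the oscillator, Janson, Peetre and Rochberg showed that the Schatten norms of a Hankel form are equivalent to weighted $L^p$ norms of its symbol~\cite{jpr}. In optical terms, this compares the Schmidt coefficients produced by a beam splitter with the Husimi function of the input.

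The phase space of a two-mode BEC~\cite{milburn} is a single sphere. P\'erez-Campos, Gonz\'alez-Alonso, Casta\~nos and L\'opez-Pe\~na~\cite{source} found, by diagonalization for $N=20$, that the entanglement entropy of its ground state in the boxes partition is strongly correlated with the inverse of the second moment of the Husimi function. Such moments have since been used to locate the phase transitions of Lipkin-Meshkov-Glick (LMG) models~\cite{romera} and to estimate the geometric entanglement~\cite{denis}. For the ground state of the LMG model, Or\'us, Dusuel and Vidal~\cite{orus} showed that the entanglement entropy, the geometric entanglement and the single-copy entanglement have the same critical divergence. Their calculation is made in the thermodynamic limit of the symmetric phase, and a scaling hypothesis extends it to the critical point.

In this work we establish relations that hold at every finite $N$. The main one is a sharp inequality between each moment of the Husimi function and the corresponding moment of the entanglement spectra. It applies to all pure states and any number of modes. It implies that the excess Wehrl entropy, which is nonnegative by the theorem of Lieb and Solovej, never exceeds the entanglement entropy between two halves of the atoms. For two modes, the Wehrl entropy then determines this entanglement to within one nat. We also prove the correlation with the second moment reported in~\cite{source}, with constants independent of $N$ and of the interaction strengths. For the same Hamiltonian, this gives a uniform version of the equivalence found in~\cite{orus}.

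\section{Basic Quantities: Coherent and Dicke States}

The two-mode BEC of $N=2J$ atoms is described by the Hamiltonian
\begin{equation}
\hat H=\frac{a}{J}\,\hat J_z+\frac{b}{J^2}\,\hat J_z^2+\frac{c}{J}\,\hat J_x\, ,
\label{ham}
\end{equation}
with bias $a$, atom-atom interaction $b$ and tunneling amplitude $c$. It will not be needed until Section~4. Before that we allow $d\ge2$ modes, so a pure state $\psi$ is a unit vector in the symmetric subspace of $(\mathbb C^d)^{\otimes N}$, whose dimension is $D_N=\binom{N+d-1}{N}$. The coherent states are the vectors $z^{\otimes N}$, with $z$ a unit vector of $\mathbb C^d$.

\subsection*{Entanglement in the boxes partition}

We place $k$ atoms in one box and $l=N-k$ in the other. Let $\rho_k$ be the reduced density matrix of the first box, with $\rho_0=\|\psi\|^2$, and let $S_k=-\Tr\rho_k\ln\rho_k$. One has $S_k=S_{N-k}$, and strong subadditivity~\cite{ssa} gives $S_{k-1}+S_{k+1}\le2S_k$. The largest of these entropies is therefore
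\[
S_E\equiv S_{\lfloor N/2\rfloor}\, .
\]
We also average over the size of the box with hypergeometric weights,
\begin{equation}
w_k=\binom Nk^{2}\Big/\binom{2N}{N}\, ,\qquad
P_q=\sum_{k=0}^N w_k\Tr\rho_k^{\,q}\, ,\qquad
\bar S=\sum_{k=0}^N w_kS_k\le S_E\, .
\label{aver}
\end{equation}
For a coherent state $P_q=1$ and $\bar S=S_E=0$.

\subsection*{Moments of the Q-function}

The Husimi function is $Q(z)=|\langle z^{\otimes N}|\psi\rangle|^2$. Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb C^d$ and $d\omega=D_N\,d\sigma$, so that the coherent states resolve the identity with respect to $\omega$. The normalized moments~\cite{sugita} and the Wehrl entropy are
\begin{equation}
M_q=\binom{qN+d-1}{d-1}\int Q^q\,d\sigma\, ,\qquad S_W=-\int Q\ln Q\,d\omega\, .
\end{equation}
A coherent state has $M_q=1$ for all $q>0$, and its Wehrl entropy is $\Sc=\sum_{j=1}^{d-1}N/(N+j)$. For every state $P_1=M_1=1$, and
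\begin{equation}
\partial_qP_q\big|_{q=1}=-\bar S\, ,\qquad \partial_qM_q\big|_{q=1}=-(S_W-\Sc)\, .
\label{deriv}
\end{equation}
The area of phase space studied in~\cite{source} is $A=1/M_2$.

The weights $w_k$ are suggested by the second moment, which is the expectation value in $\psi\otimes\psi$ of the average of all permutations of $2N$ atoms. A fraction $w_k$ of them moves exactly $k$ atoms from the first copy to the second, and each of those contributes $\Tr\rho_k^2$. Hence
\begin{equation}
M_2=P_2\, ,
\label{two}
\end{equation}
an identity for symmetric tensors that is well known in the theory of multiple stochastic integrals~\cite{nualart}. From $\Tr\rho_k^2\ge e^{-S_k}$ and the convexity of the exponential one gets
\begin{equation}
\ln A\le\bar S\le S_E\, .
\label{arealow}
\end{equation}

The identity~(\ref{two}) does not extend to other moments. For example, the Dicke state $|J=1,M=0\rangle$ has
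\begin{equation}
P_q=\frac{1+2^{2-q}}{3}\, ,\qquad M_q=\frac{2^q\,\Gamma(q+1)^2}{\Gamma(2q+1)}\, .
\label{dicke}
\end{equation}
We show next that the sign of $P_q-M_q$ is nevertheless the same for all states.

\section{General Pure State}

The main result is the following. \emph{For all $N\ge1$, $d\ge2$ and every pure state of $N$ bosons in $d$ modes,}
\begin{equation}
P_q\le M_q\quad\text{if }1\le q\le2\, ,\qquad\quad
P_q\ge M_q\quad\text{if }0<q\le1\text{ or }q\ge2\, ,
\label{main}
\end{equation}
\emph{and}
\begin{equation}
S_W-\Sc\;\le\;\bar S\;\le\;S_E\;\le\;S_W\, .
\label{mainS}
\end{equation}
\emph{Equality holds in~(\ref{main}) for some $q\ne1,2$, or in the first inequality of~(\ref{mainS}), if and only if the state is coherent.}

The proof uses a maximum principle. We extend $P_q$ and $M_q$ to unnormalized vectors by the same formulas, so that both are homogeneous of degree $2q$. Let $\hat E^{\mu\nu}=\hat a_\mu^\dagger\hat a_\nu$ be the sum of $|\mu\rangle\langle\nu|$ over all the atoms. For a function $F$ of the state vector we define
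\begin{equation}
\cL F(\psi)=\sum_{\mu,\nu=1}^d\frac{\partial^2}{\partial t\,\partial\bar t}\,
F\bigl(e^{t\hat E^{\mu\nu}}\psi\bigr)\Big|_{t=0}\, ,\qquad t\in\mathbb C\, .
\end{equation}
This operator is motivated by the isotropic weak measurement of a collective spin, which drives any state to a coherent one~\cite{shojaee}. The Appendix shows that $P_q$ and $M_q$ are smooth in $(q,t)$ along these curves, and that
\begin{equation}
\cL M_q=\Lambda_qM_q\, ,\qquad \Lambda_q=qN(qN+d-1)\, .
\label{eigen}
\end{equation}
This is a form of the gradient identities of Carlen and Bodmann~\cite{carlen}. Our task is to find the sign of $(\cL-\Lambda_q)P_q$.

\subsection*{Schmidt coefficients}

Fix a normalized $\psi$ and a partition $(k,l)$, with Schmidt decomposition $\psi=\sum_i\sqrt{\lambda_i}\,u_i\otimes v_i$, $\lambda_i>0$. Write $\hat E^{\mu\nu}=U^{\mu\nu}+V^{\mu\nu}$, where the two terms act on the first and second box. In terms of their matrix elements in the Schmidt bases, define the real symmetric matrices
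\[
\alpha_{ij}=\sum_{\mu,\nu}|U^{\mu\nu}_{ij}|^2\, ,\qquad
\alpha'_{ij}=\sum_{\mu,\nu}|V^{\mu\nu}_{ij}|^2\, ,\qquad
\beta_{ij}=\operatorname{Re}\sum_{\mu,\nu}U^{\mu\nu}_{ij}V^{\nu\mu}_{ij}\, .
\]
We also need two functions of $x,y>0$, defined by continuity at $x=y$,
\begin{equation}
\delta_r(x,y)=\frac{x^r-y^r}{x-y}\, ,\qquad
\kappa_r(x,y)=\frac r2\bigl(x^{r-1}+y^{r-1}\bigr)-\delta_r(x,y)\, .
\end{equation}
Second order perturbation theory, carried out in the Appendix, gives
\begin{align}
\frac1q\,\cL\Tr\rho_k^{\,q}={}&\bigl[k^2+l^2+N(d-1)\bigr]\Tr\rho_k^{\,q}
+\sum_{i,j}(\alpha_{ij}+\alpha'_{ij})\,\lambda_i\lambda_j\,\delta_{q-1}(\lambda_i,\lambda_j)\nonumber\\
&+2\sum_{i,j}\beta_{ij}\sqrt{\lambda_i\lambda_j}\;\delta_q(\lambda_i,\lambda_j)\, .
\label{onecut}
\end{align}

To sum over the partitions we introduce three linear functionals of a function $F(x,y)$. The first two are
\[
\langle F\rangle_\alpha=\sum_kw_k\sum_{i,j}\alpha_{ij}\lambda_i\lambda_jF(\lambda_i,\lambda_j)\, ,\quad
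\langle F\rangle_\beta=\sum_kw_k\sum_{i,j}\beta_{ij}\sqrt{\lambda_i\lambda_j}\,F(\lambda_i,\lambda_j)\, ,
\]
where the inner sums refer to the partition $(k,N-k)$. Since $w_k=w_{N-k}$, replacing $\alpha_{ij}$ by $\alpha'_{ij}$ leaves $\langle F\rangle_\alpha$ unchanged.

The third functional links neighboring partitions. For $1\le k\le N$, let $\rho_{k-1}$ act on the atoms $1,\dots,k-1$ and $\rho_{N-k}$ on the atoms $k+1,\dots,N$. These two operators commute. Let $\gamma_k(x,y)$ be the joint probability of their eigenvalues $x,y$ in the state $\psi$, which vanishes unless $x,y>0$, and set
\[
\langle F\rangle_\gamma=\sum_{k=1}^Nk^2w_k\sum_{x,y}\gamma_k(x,y)F(x,y)\, .
\]
One has $\gamma_k(x,y)=\gamma_{N+1-k}(y,x)$, and the hypergeometric weights satisfy
\[
k^2w_k=(N+1-k)^2w_{N+1-k}\, .
\]
Therefore $\langle F\rangle_\gamma$, like the other two functionals, is invariant under $x\leftrightarrow y$. Notice also that $\langle y^{q-1}\rangle_\gamma=\sum_kk^2w_k\Tr\rho_k^{\,q}$.

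For every real function $g$ and every $F\ge0$ these functionals obey
\begin{align}
\langle g(y)\rangle_\alpha&=\langle x\,g(y)\rangle_\gamma\, ,\label{p1}\\
\bigl\langle(g(x)-g(y))^2\bigr\rangle_\alpha&\le\bigl\langle(x+y)(g(x)-g(y))^2\bigr\rangle_\gamma\, ,\label{p2}\\
\bigl\langle(g(x)-g(y))^2\bigr\rangle_\beta&\ge0\, ,\label{p3}\\
\langle\sqrt{xy}\,F\rangle_\beta&\le\langle F\rangle_\alpha\, .\label{p4}
\end{align}

To prove~(\ref{p1}) and~(\ref{p2}), let $T_g$ be the partial trace of $\rho_kg(\rho_k)$ over atom $k$, and let $Z_g=\rho_{k-1}g(\rho_{k-1})$. Between symmetric vectors, $U^{\mu\nu}$ can be replaced by $k\,|\mu\rangle\langle\nu|$ acting on atom $k$, and the sum over $\mu,\nu$ then performs the partial trace. This gives
\[
\sum_{i,j}\alpha_{ij}\lambda_i\lambda_j\,g(\lambda_i)h(\lambda_j)=k^2\Tr T_gT_h\, .
\]
By the Schmidt decomposition, $h(\rho_k)$ acting on the first $k$ atoms of $\psi$ has the same effect as $h(\rho_{N-k})$ acting on the others. Hence
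\[
\Tr Z_gT_h=\sum_{x,y}\gamma_k(x,y)\,x\,g(x)h(y)\, ,\qquad
\Tr Z_g^2=\sum_{x,y}\gamma_k(x,y)\,x\,g(x)^2\, .
\]
Equation~(\ref{p1}) follows from $T_1=Z_1$. From $\Tr T_g^2\ge2\Tr Z_gT_g-\Tr Z_g^2$ one gets
\[
\langle g(x)g(y)\rangle_\alpha\ge\bigl\langle2x\,g(x)g(y)-x\,g(x)^2\bigr\rangle_\gamma\, .
\]
Together with~(\ref{p1}), this bounds the left side of~(\ref{p2}) by $\langle2x(g(x)-g(y))^2\rangle_\gamma$, which equals the right side by symmetry.

For~(\ref{p3}), observe that $\Sigma=\sum_{\mu,\nu}U^{\mu\nu}\otimes V^{\nu\mu}$ is the sum of the $kl$ transpositions of two atoms in different boxes. Thus $\Sigma\le kl$ and $\Sigma\psi=kl\,\psi$. The latter relation implies
\begin{equation}
\sum_j\beta_{ij}\sqrt{\lambda_j}=kl\sqrt{\lambda_i}\, .
\label{rowsum}
\end{equation}
With $\chi=\sum_i\sqrt{\lambda_i}\,g(\lambda_i)\,u_i\otimes v_i$, the contribution of the partition to~(\ref{p3}) is then $2w_k\langle\chi|(kl-\Sigma)|\chi\rangle\ge0$. Finally, (\ref{p4}) follows from $|\beta_{ij}|\le(\alpha_{ij}+\alpha'_{ij})/2$.

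Now we subtract $(\Lambda_q/q)\Tr\rho_k^{\,q}$ from~(\ref{onecut}), noting that $\Lambda_q/q=q(k^2+l^2)+2qkl+N(d-1)$. We write each $\delta_r$ in terms of $\kappa_r$ and sum with the weights $w_k$. The terms proportional to $kl$ cancel by~(\ref{rowsum}), and~(\ref{p1}) leaves
\[
\frac1{2q}(\cL-\Lambda_q)P_q=(q-1)\bigl\langle xy^{q-2}-y^{q-1}\bigr\rangle_\gamma
-\langle\kappa_{q-1}\rangle_\alpha-\langle\kappa_q\rangle_\beta\, .
\]
After symmetrizing the first term, this reads
\begin{gather}
(\cL-\Lambda_q)P_q=-2q\,G_q\, ,\label{source}\\
G_q=\langle\kappa_{q-1}\rangle_\alpha+\langle\kappa_q\rangle_\beta
+\frac{q-1}{2}\bigl\langle(x-y)(x^{q-2}-y^{q-2})\bigr\rangle_\gamma\, .\nonumber
\end{gather}
Put $\epsilon=-1$ for $1<q<2$, and $\epsilon=1$ for $0<q<1$ or $q>2$. We show that $\epsilon\,G_q\ge0$ by considering two ranges of $q$.

\subsection{Case $0<q<3$, $q\ne1,2$}

For $-1<r<3$ one has
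\begin{equation}
\kappa_r(x,y)=\frac{\sin\pi r}{2\pi}\int_0^\infty s^r\left(\frac1{x+s}-\frac1{y+s}\right)^2ds\, .
\label{intrep}
\end{equation}
For $0<|r|<1$ this follows from the standard integral $\int_0^\infty s^r[(x+s)(y+s)]^{-1}ds=\pi\delta_r(x,y)/\sin\pi r$, and it extends to the whole interval by analytic continuation. Therefore $\epsilon\kappa_q$ and $-\epsilon\kappa_{q-1}$ are superpositions, with positive weights, of functions of the form $(g(x)-g(y))^2$. Applying~(\ref{p3}) to the first and~(\ref{p2}) to the second,
\[
\epsilon\,G_q\ge\epsilon\Bigl\langle(x+y)\kappa_{q-1}+\frac{q-1}2(x-y)(x^{q-2}-y^{q-2})\Bigr\rangle_\gamma\, .
\]
Because $(x+y)\delta_{q-1}=2\delta_q-x^{q-1}-y^{q-1}$, the function in brackets equals $2\kappa_q$. Thus
\begin{equation}
\epsilon\,G_q\ge2\,\bigl\langle|\kappa_q|\bigr\rangle_\gamma\, .
\label{low}
\end{equation}

\subsection{Case $q\ge3$}

Let $m=q-2\ge1$. From $\delta_q=x^{q-1}+y^{q-1}+xy\,\delta_m$ we obtain
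\[
\kappa_q=\frac m2\bigl(x^{(q-1)/2}-y^{(q-1)/2}\bigr)^2-xy\,\eta\, ,\qquad
\eta=\delta_m-m\,(xy)^{(m-1)/2}\, .
\]
We claim that $0\le\sqrt{xy}\,\eta\le\kappa_{q-1}$. By homogeneity and symmetry it is enough to take $x=e^\tau$, $y=e^{-\tau}$ with $\tau>0$. Then
\[
\eta=\frac{\sinh m\tau}{\sinh\tau}-m\, ,\qquad
\kappa_{q-1}-\eta=(1+\cosh m\tau)\left(m-\frac{\tanh(m\tau/2)}{\tanh(\tau/2)}\right).
\]
Both are nonnegative, since $\sinh$ is convex and $\tanh$ is concave on the positive axis. Equations~(\ref{p3}) and~(\ref{p4}) now give
\[
\langle\kappa_q\rangle_\beta\ge-\langle xy\,\eta\rangle_\beta\ge-\langle\sqrt{xy}\,\eta\rangle_\alpha\ge-\langle\kappa_{q-1}\rangle_\alpha\, ,
\]
so that
\begin{equation}
G_q\ge\frac{q-1}2\bigl\langle(x-y)(x^{q-2}-y^{q-2})\bigr\rangle_\gamma\, .
\label{high}
\end{equation}

\subsection*{Maximum principle}

The functions on the right of~(\ref{low}) and~(\ref{high}) are positive for $x\neq y$. In the term $k=1$ of $\langle\cdot\rangle_\gamma$ one has $x=1$, while $y$ runs over the nonzero eigenvalues of $\rho_1$. Hence $\epsilon\,G_q>0$ unless $\rho_1$ is pure, that is, unless $\psi$ is coherent.

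The continuous function $\epsilon P_q/M_q$ attains its minimum on the unit sphere. Let $\psi$ be any minimizer and $r_0=P_q(\psi)/M_q(\psi)$. The function $\epsilon(P_q-r_0M_q)$ is nonnegative on all vectors and vanishes at $\psi$. At that point, by~(\ref{eigen}) and~(\ref{source}),
\[
0\le\epsilon\,\cL(P_q-r_0M_q)=-2q\,\epsilon\,G_q\, .
\]
It follows that $\psi$ is coherent, and then $r_0=1$. This proves~(\ref{main}) and its case of equality for $q\ne1,2$. For $q=1,2$ it is an identity.

\subsection*{Entanglement entropy and Wehrl entropy}

Differentiating~(\ref{main}) at $q=1$ and using~(\ref{deriv}) gives the first inequality of~(\ref{mainS}). Equivalently, $F=\partial_q(M_q-P_q)|_{q=1}$ is nonnegative on all vectors. Suppose that $F(\psi)=0$, so that $\cL F(\psi)\ge0$. We differentiate $(\cL-\Lambda_q)(M_q-P_q)=2qG_q$ at $q=1$, where $G_1=0$, and use~(\ref{low}) and~(\ref{intrep}) as $q\downarrow1$. The result is
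\[
\cL F(\psi)=2\,\partial_qG_q\big|_{q=1}
\le-2\left\langle\int_0^\infty s\left(\frac1{x+s}-\frac1{y+s}\right)^2ds\right\rangle_\gamma .
\]
The right side is negative unless $\psi$ is coherent, which settles the case of equality.

The last inequality of~(\ref{mainS}) comes from the interpolation argument used for Hankel forms in~\cite{jpr}. Consider the linear map $g\mapsto\int g(z)\,z^{\otimes N}d\omega$, and regard its values as matrices with one index for each box. Since $z^{\otimes N}$ is a normalized product vector, the map is a contraction from $L^1(\omega)$ to the trace class. By the resolution of the identity, it is a contraction from $L^2(\omega)$ to the Hilbert-Schmidt class. By complex interpolation~\cite{simon} it is then a contraction from $L^p(\omega)$ to the Schatten class of order $p$, for $1\le p\le2$. It sends $g(z)=\langle z^{\otimes N}|\psi\rangle$ to $\psi$, so
\[
\Tr\rho_k^{\,q}\le\int Q^q\,d\omega\, ,\qquad \tfrac12\le q\le1\, .
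\]
Both sides equal one at $q=1$, and the derivative at that point yields $S_k\le S_W$. This completes the proof of~(\ref{mainS}).

Unequal boxes can be included as well. The partial trace maps the maximally mixed symmetric state to the maximally mixed symmetric state of fewer atoms. By the monotonicity of the relative entropy~\cite{ssa}, $\ln D_k-S_k$ is therefore nondecreasing in $k$. For every pure state of the two-mode BEC and every $k\le N/2$ we conclude that
\begin{equation}
S_W-\frac N{N+1}-\ln\frac{\lfloor N/2\rfloor+1}{k+1}\;\le\;S_k\;\le\;S_W\, .
\label{unequal}
\end{equation}

\section{Ground State of the Two-Mode BEC}

We return to $d=2$. Let $Q_{\max}$ be the maximum of the Husimi function, and $E_G=-\ln Q_{\max}$ the geometric entanglement. \emph{For every $N$, every $(a,b,c)\ne(0,0,0)$ and every pure ground state of the Hamiltonian~(\ref{ham}),}
\begin{equation}
\ln A\;\le\;S_E\;\le\;S_W\;\le\;E_G+3.3\;\le\;\ln A+4\, .
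\label{ground}
\end{equation}
The first two inequalities are contained in~(\ref{arealow}) and~(\ref{mainS}). The last one holds because
\[
M_2=\frac{2N+1}{N+1}\int Q^2d\omega\le2\,Q_{\max}
\]
and $\ln2<0.7$. It remains to prove the third.

We first show that the $N$ zeros of $Q$ lie in a closed hemisphere. For $a=0$ their location on a great circle is known from the LMG model~\cite{ribeiro}. Our argument is of the kind used for Lee-Yang theorems in quantum spin systems~\cite{suzuki}.

Write $\psi=\sum_n\psi_n|J,M=n-J\rangle$. Up to a reflection, the zeros of $Q$ are the stereographic images of the zeros of
\[
f(\zeta)=\sum_{n=0}^Nf_n\zeta^n\, ,\qquad f_n=\binom Nn^{1/2}\psi_n\, ,
\]
with $N-\deg f$ zeros at infinity. Rotations by $\pi$ about the $z$ and $x$ axes allow us to assume $c\le0$ and $a\ge0$.

For $c=0$, a ground state is a combination of two consecutive Dicke states or of the states $|J,\pm J\rangle$. Its zeros lie on a meridian in the first case and on a parallel in the second, so they are in a closed hemisphere.

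For $c<0$, the ground state is unique and has positive coefficients, by the Perron-Frobenius theorem. It is thus the normalized limit of $e^{-\tau\hat H}\chi$ as $\tau\to\infty$, where $\chi$ is the coherent state with $f=(1+\zeta)^N$. By the Trotter formula, $e^{-\tau\hat H}$ is a limit of products of operators
\[
e^{-s\hat J_z}\, ,\qquad e^{2s\hat J_x}\, ,\qquad e^{-s\,{\rm sign}(b)\hat J_z^2}\, ,
\]
with various $s\ge0$. Up to a constant, the first sends $f(\zeta)$ to $f(e^{-s}\zeta)$. The second sends it to
\[
(\cosh s+\zeta\sinh s)^N\,f\!\left(\frac{\zeta\cosh s+\sinh s}{\cosh s+\zeta\sinh s}\right).
\]
Both maps preserve the class of polynomials with only real zeros, and the class of polynomials without zeros in $|\zeta|<1$. Both classes contain $(1+\zeta)^N$, and by Hurwitz's theorem they are closed under nonzero limits. Only the third operator remains to be examined.

\subsection{Case $b\ge0$}

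For $b=0$ the third operator is absent. For $b>0$ it multiplies $f_n$ by $e^{-sn^2}$, apart from a constant and a positive rescaling of $\zeta$. By a theorem of Laguerre~\cite{rahman}, if $\sum f_n\zeta^n$ has only real zeros, then so does $\sum e^{-sn^2}f_n\zeta^n$. The zeros of the ground state therefore lie on a great circle.

\subsection{Case $b<0$}

Now $f_n$ is multiplied by a constant times $e^{-sn(N-n)}$. The polynomial $\sum\binom Nne^{-sn(N-n)}\zeta^n$ is the partition function of an Ising ferromagnet, so its zeros are on the unit circle~\cite{leeyang}. The Grace-Szeg\H{o} theorem~\cite{rahman} states that if $\sum\binom Nnx_n\zeta^n$ and $\sum\binom Nny_n\zeta^n$ have no zeros in $|\zeta|<1$, then neither does $\sum\binom Nnx_ny_n\zeta^n$. The zeros of the ground state therefore lie in the hemisphere $|\zeta|\ge1$.

\subsection*{Localization}

We now prove that $S_W\le E_G+3.3$ for any state whose zeros lie in a closed hemisphere. The idea is that the entropy of a log-concave density is controlled by its maximum~\cite{bobkov}, although here the measure of the sphere requires a separate estimate.

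In terms of the Bloch vector $\mathbf n$ and the zeros $\mathbf m_i$, one has $Q\propto\prod_i(1-\mathbf n\cdot\mathbf m_i)$. Choose the axes so that all $m_{i,z}\le0$. Then $Q$ is at least as large at a point of the upper hemisphere as at its mirror image in the lower one. We parametrize the upper hemisphere by $\mathbf n=(\mathbf x,\sqrt{1-|\mathbf x|^2})$, with $\mathbf x$ in the unit disc. Each factor of $Q$ is a nonnegative concave function of $\mathbf x$. Hence $u=\ln(Q_{\max}/Q)$ is convex on the disc, and it vanishes at some point $\mathbf x_0$.

Take polar coordinates centered at $\mathbf x_0$. Along a ray that enters the disc, $1-|\mathbf x|^2=(r_+-r)(r+r_-)$ with $r_+>0$ and $r_-\ge0$. The set $u\le t$ meets the ray in an interval $0\le r\le R(t)$. The function $R(t)$ is nondecreasing, and $R(t)/t$ is nonincreasing by convexity. The area on the sphere per unit angle is
\[
I(R)=\int_0^R\frac{r\,dr}{\sqrt{(r_+-r)(r+r_-)}}\, ,
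\]
which we compare with
\[
I_0(R)=R^2\int_0^1\frac{v\,dv}{\sqrt{r_+(Rv+r_-)}}\, .
\]
With $r=Rv$ one has $r_+(1-v)\le r_+-r\le r_+$. The function $(1-v)^{-1/2}$ increases and has mean $8/3$ with respect to $2v\,dv$, while $(Rv+r_-)^{-1/2}$ decreases. Chebyshev's integral inequality thus gives $I_0\le I\le\frac83I_0$. Moreover $I_0(R)/R^2$ is nonincreasing in $R$, so $I_0(R(t))/t^2$ is nonincreasing in $t$.

Let $\Omega(t)$ be the $\omega$-measure of the set $Q\ge e^{-t}Q_{\max}$ on the whole sphere. We integrate over the rays and note that the lower hemisphere at most doubles the result. This produces a nonincreasing function $\phi\ge0$ such that
\begin{equation}
t^2\phi(t)\le\Omega(t)\le\tfrac{16}3\,t^2\phi(t)\, .
\label{vol}
\end{equation}
For any $t_0>0$, integration over the level sets gives
\[
S_W-E_G-(t_0-1)=\int(u+1-t_0)\,Q\,d\omega=Q_{\max}\int_0^\infty(t-t_0)\,e^{-t}\,\Omega(t)\,dt\, .
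\]
By~(\ref{vol}), $\Omega(t)\ge t^2\phi(t_0)$ for $t<t_0$ and $\Omega(t)\le\frac{16}3t^2\phi(t_0)$ for $t>t_0$. The last integral is therefore at most
\[
\phi(t_0)\left[6-2t_0+\tfrac{13}3\,e^{-t_0}\bigl(t_0^2+4t_0+6\bigr)\right].
\]
For $t_0=4.3$ one has $e^{-t_0}<0.014$ and $t_0^2+4t_0+6<42$, so the bracket is less than $-2.6+2.548<0$. This proves~(\ref{ground}).

The single-copy entanglement $E_1=-\ln\lambda_{\max}(\rho_{\lfloor N/2\rfloor})$ can be added to the list. For normalized states $\varphi_1,\varphi_2$ of the two halves, the resolution of the identity and the Cauchy-Schwarz inequality give
\[
|\langle\varphi_1\otimes\varphi_2|\psi\rangle|^2\le Q_{\max}\,\frac{(N+1)^2}{(k+1)(l+1)}\le4\,Q_{\max}\, .
\]
Since coherent states are products, it follows that $E_G-\ln4\le E_1\le E_G$. Hence in the ground state $S_E$, $S_W$, $\ln A$, $E_G$ and $E_1$ all differ by at most absolute constants. For $a=0$ and $b<0$, which is the model of~\cite{orus} with anisotropy parameter zero, this proves their equivalence at finite $N$ and at the critical point itself, without a scaling hypothesis.

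\section{Bounds vs. Exact Results}

The lower bound in~(\ref{mainS}) is optimal at every value of the entropy. Fix finitely many pairwise nonparallel unit vectors $z_i$ and probabilities $p_i$ with Shannon entropy $h$, and take $\psi\propto\sum_i\sqrt{p_i}\,z_i^{\otimes N}$. The overlaps between the components decay exponentially in each half, so $S_E\to h$ as $N\to\infty$. There is also a $\theta<1$ such that, for every $z$, one has $|\langle z|z_i\rangle|\le\theta$ for all but at most one index $i$. If $Q_i$ is the Husimi function of $z_i^{\otimes N}$, then $Q\ln Q-\sum_ip_iQ_i\ln(p_iQ_i)$ is exponentially small, uniformly in $z$. The total mass of $\omega$ grows only polynomially, so $S_W-\Sc\to h$ as well. Any $h\ge0$ can be obtained in this way.

The average over partitions in~(\ref{main}) cannot in general be replaced by the partition into halves. For the Dicke state~(\ref{dicke}) one has $P_3=1/2$ and $M_3=2/5$, in agreement with~(\ref{main}), whereas $\Tr\rho_1^3=1/4$ lies below $M_3$.

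Finally, the upper bound on $S_E$ in~(\ref{ground}) does not extend to all states. For integer $J$, consider
\[
\psi=\bigl(|J,J\rangle+|J,0\rangle\bigr)/\sqrt2\, .
\]
Its squared overlap with a product state is $1/2$. Every $\rho_k$ thus has purity at least $1/4$, and $A\le4$ by~(\ref{two}). For equal boxes, the largest Schmidt weight of $|J,0\rangle$ is $\varepsilon=\max_n\binom Jn^2/\binom{2J}J=O(N^{-1/2})$, and $|J,J\rangle$ adds a matrix of rank one. Weyl's inequalities give $\lambda_1\le(1+\sqrt\varepsilon)^2/2$ and $\lambda_i\le\varepsilon/2$ for $i\ge2$. Therefore
\[
S_E\ge(1-\lambda_1)\ln(2/\varepsilon)\ge\bigl(\tfrac14-o(1)\bigr)\ln N\, ,
\]
although the area stays bounded.

\section{Conclusions}

For a pure state of $N$ bosons, delocalization in phase space requires entanglement between the atoms. The excess Wehrl entropy is a sharp lower bound for the entanglement entropy between two halves, for every number of atoms and modes. This bound is the derivative at $q=1$ of the moment inequalities~(\ref{main}), which reverse at $q=1$ and $q=2$ and are otherwise saturated only by coherent states.

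For the two-mode BEC, the Wehrl entropy fixes the entanglement between halves within an interval of length $N/(N+1)$. No Hamiltonian enters this statement, so it applies equally to excited states and to pure states out of equilibrium.

The second moment alone gives only a lower bound in general. In the ground state the zeros of the Husimi function are confined to a hemisphere, and then $\ln A$ determines $S_E$ up to an absolute constant. This proves the correlation observed in~\cite{source} in the whole parameter space, including the phase transitions. We do not claim that the constants in~(\ref{ground}) or the upper bound $S_E\le S_W$ are optimal.

\section*{Appendix. Evaluation of $\cL M_q$ and $\cL\Tr\rho_k^{\,q}$}

We use that $e^{t\hat E^{\mu\nu}}=g^{\otimes N}$, with the invertible matrix $g=e^{t|\mu\rangle\langle\nu|}$.

The function $h(z)=|\langle z^{\otimes N}|\psi\rangle|^{2q}$ on $\mathbb C^d$ is homogeneous of degree $2r$, where $r=qN$. With positive factors that depend only on $r$ and $d$,
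\begin{equation}
M_q(g^{\otimes N}\psi)\propto\int h(g^\dagger z)\,d\sigma
\propto|\det g|^{-2}\int_{\mathbb C^d}h(z)\,e^{-|(g^\dagger)^{-1}z|^2}\,d^{2d}z\, .
\label{gauss}
\end{equation}
The last expression is smooth in $(q,t)$. Suppose first that $h$ is smooth away from the origin. Differentiating the middle expression and summing over $\mu,\nu$ gives
\[
\int|z|^2\sum_\nu\partial_\nu\bar\partial_\nu h\;d\sigma=r(r+d-1)\int h\,d\sigma\, .
\]
Here we replaced $h$ by its average over rotations, which commute with the Laplacian, and used $\sum_\nu\partial_\nu\bar\partial_\nu|z|^{2r}=r(r+d-1)|z|^{2r-2}$. In general we apply this to $(|\langle z^{\otimes N}|\psi\rangle|^2+\varepsilon|z|^{2N})^q$ and let $\varepsilon\downarrow0$. The derivatives in $t$ converge by the last form of~(\ref{gauss}). This proves~(\ref{eigen}).

For~(\ref{onecut}), let $C(t)$ be the coefficient matrix of $e^{t\hat E^{\mu\nu}}\psi$ in the partition $(k,l)$. It is holomorphic in $t$, and $\rho_k=CC^\dagger$. Its rank is constant, because $g^{\otimes N}$ is a product of invertible operators on the two boxes. Near $t=0$ we may thus replace $x^q$ by a smooth function $\varphi(x)$ that agrees with it near the nonzero eigenvalues and vanishes near zero. In particular, $\Tr\rho_k^{\,q}$ is smooth in $(q,t)$.

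Complete the Schmidt vectors to orthonormal bases of the symmetric subspaces of the boxes, with $\lambda_i=0$ for the added vectors. The matrix $K=C'(0)$ has elements
\[
K_{ij}=U^{\mu\nu}_{ij}\sqrt{\lambda_j}+\sqrt{\lambda_i}\,V^{\mu\nu}_{ji}\, ,
\]
where a term with a vanishing Schmidt coefficient is omitted. At $t=0$ one has $\partial_t\rho_k=KC^\dagger$ and $\partial_t\partial_{\bar t}\rho_k=KK^\dagger$. The Daleckii-Krein formula for the derivative of a matrix function~\cite{bhatia} then yields
\[
\partial_t\partial_{\bar t}\Tr\varphi(\rho_k)
=\sum_{i,j}|K_{ij}|^2\left[\varphi'(\lambda_i)+\lambda_j\,\frac{\varphi'(\lambda_i)-\varphi'(\lambda_j)}{\lambda_i-\lambda_j}\right]
=q\sum_{i,j}|K_{ij}|^2\delta_q(\lambda_i,\lambda_j)\, .
\]
Pairs with $\lambda_i=\lambda_j=0$ do not contribute, and $\delta_q(0,y)=y^{q-1}$. Summing over the modes,
\[
\sum_{\mu,\nu}|K_{ij}|^2=\alpha_{ij}\lambda_j+\alpha'_{ij}\lambda_i+2\beta_{ij}\sqrt{\lambda_i\lambda_j}\, .
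\]
In the first term we use $y\,\delta_q(x,y)=y^q+xy\,\delta_{q-1}(x,y)$, whose last term is absent when $x=0$. We also use that $\sum_{\mu,\nu}U^{\nu\mu}U^{\mu\nu}=k(k+d-1)$ on symmetric vectors, so that $\sum_i\alpha_{ij}=k(k+d-1)$ when $i$ runs over the complete basis. The second term is treated in the same way, with $l$ in place of $k$. Since $k(k+d-1)+l(l+d-1)=k^2+l^2+N(d-1)$, the result is~(\ref{onecut}).

\end{document}
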